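# A Sahlqvist-style translation theorem for intuitionistic monotone modal logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Groot axiomatised the modal formulas whose neighbourhood translation is provable in intuitionistic first-order logic. We extend his theorem from the empty first-order theory to the theory associated with any set of axioms $\Box p_1\wedge\dots\wedge\Box p_n\to\pi$ with $\pi$ positive, and we show that constant domains always suffice. The general axiomatisation uses one extra rule. We replace this rule by explicit axioms for every combination of N, P, D, T, C and 4, and for an infinite class of one-variable axioms. In particular, Wijesekera-style S4 is the intuitionistic logic of interior and closure. Finally, we show that finitely many conditions can have a modal logic that is not finitely axiomatisable. For the conditions $\Box p\to\Box^kp$ ($k\ge1$) over filter bases, we determine exactly when this happens.

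## 1. Background and results

### Setting

Formulas are built from countably many variables using $\bot,\wedge,\vee,\to,\Box,\Diamond$. A *logic* is a set of formulas that contains intuitionistic propositional logic and the axioms

$$(\mathrm{neg})\quad \neg(\Box p\wedge\Diamond\neg p),\qquad\qquad (\mathrm I)\quad(\Box\top\to\Diamond p)\to\Diamond p,$$

and is closed under substitution, modus ponens and *monotonicity*: from $\varphi\to\psi$ infer $\Box\varphi\to\Box\psi$ and $\Diamond\varphi\to\Diamond\psi$. The least logic is $\mathsf{IM}$, and $\mathsf{IM}+\Sigma$ is the least logic containing $\Sigma$. A logic is *finitely axiomatisable* if it equals $\mathsf{IM}+\Sigma$ for a finite $\Sigma$. We write $\Gamma\vdash_L\varphi$ if $\bigwedge\Gamma_0\to\varphi\in L$ for some finite $\Gamma_0\subseteq\Gamma$.

The first-order language has two sorts, points and neighbourhoods. It has relations $xNa$ ("$a$ is a neighbourhood of $x$") and $aEy$ ("$y$ is a member of $a$"), and a predicate $p(x)$ for each variable $p$. The standard translation $\varphi\mapsto\varphi(x)$ commutes with the propositional connectives, and

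$$(\Box\varphi)(x)=\exists a\,\big(xNa\wedge\forall y\,(aEy\to\varphi(y))\big),$$
$$(\Diamond\varphi)(x)=\forall a\,\big(xNa\to\exists y\,(aEy\wedge\varphi(y))\big).$$

We write $\varphi[\bar a](x)$ for the result of replacing each $p_i(y)$ in $\varphi(x)$ by $a_iEy$. IQC denotes intuitionistic first-order logic. Our metatheory is classical.

### Previous results

De Groot's main theorem [6] states that $\Gamma\vdash_{\mathsf{IM}}\varphi$ if and only if $\varphi(x)$ follows from $\Gamma(x)$ in IQC. It is the monotone analogue of Simpson's theorem for $\mathsf{IK}$ [10]. It imposes no conditions on $N$ and $E$, and uses Kripke models with expanding domains.

Dalmonte and de Groot [4] subsequently gave a cut-free calculus for $\mathsf{IM}$ and proved it decidable. Building on [3], they also studied the fourteen logics obtained from $\mathsf{IM}$ with the axioms N, P, D, T and K, and proved them complete for constructive neighbourhood models. That semantics is not the first-order translation. To my knowledge, no translation theorem has been proved for the proper extensions among these logics.

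Classically, the axioms considered below fall under the Sahlqvist-type theorem of Kracht and Wolter [9]; see also [7].

### New results

An occurrence of a variable is *positive* if it lies in an even number of antecedents, and *negative* otherwise. A *positive axiom* is a formula

$$\alpha=\Box p_1\wedge\dots\wedge\Box p_n\to\pi\qquad(n\ge0),$$

where the $p_i$ are distinct, $\pi$ has no other variables, and all occurrences of variables in $\pi$ are positive. Its *condition* is the sentence

$$\theta_\alpha=\forall x\,\forall a_1\dots a_n\,\Big(\bigwedge_i xNa_i\to\pi[\bar a](x)\Big).$$

The standard examples follow. In the table, $x$ is any point and $a,b$ are any neighbourhoods of $x$.

| Name | Axiom | Condition | Companion |
|---|---|---|---|
| N | $\Box\top$ | $x$ has a neighbourhood | none |
| P | $\Diamond\top$ | $a$ is inhabited | none |
| D | $\Box p\to\Diamond p$ | $a\cap b$ is inhabited | none |
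| T | $\Box p\to p$ | $aEx$ | $\mathrm T_\Diamond$: $p\to\Diamond p$ |
| C | $\Box p\wedge\Box q\to\Box(p\wedge q)$ | $x$ has a neighbourhood included in $a\cap b$ | $\mathrm C_\Diamond$: $\Box p\wedge\Diamond q\to\Diamond(p\wedge q)$ |
| 4 | $\Box p\to\Box\Box p$ | $x$ has a neighbourhood each of whose members has a neighbourhood included in $a$ | $4_\Diamond$: $\Diamond\Diamond p\to\Diamond p$ |

For a set $\Pi$ of positive axioms, let $\theta_\Pi=\{\theta_\alpha:\alpha\in\Pi\}$ and

$$\mathrm{Log}(\Pi)=\{\varphi:\ \theta_\Pi\vdash_{\rm IQC}\forall x\,\varphi(x)\}.$$

A logic $L$ **captures** $\Pi$ if the following are equivalent for all $\Gamma$ and $\varphi$:

- (i) $\Gamma\vdash_L\varphi$.
- (ii) $\theta_\Pi\cup\Gamma(x)\vdash_{\rm IQC}\varphi(x)$.
- (iii) $\Gamma(x)$ entails $\varphi(x)$ in all Kripke models of $\theta_\Pi$ in which both sorts have constant domains.

In that case $L=\mathrm{Log}(\Pi)$. De Groot's theorem is the equivalence of (i) and (ii) for $\Pi=\emptyset$ and $L=\mathsf{IM}$.

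For a variable $r$ and a formula $\varphi$, let $W(r,\varphi)$ be the least set that contains $r\wedge\varphi$ and is closed under the operations

$$f\ \longmapsto\ f\vee\big(\Box\sigma\wedge\Diamond(\sigma\to f)\big),\qquad\sigma\text{ any formula.}$$

We use the following rule, which has a fresh variable in the manner of Gabbay's irreflexivity rule [5]:

$$(\mathrm R)\qquad\frac{\chi\wedge\Box r\to f}{\chi\to\Diamond\varphi}\qquad f\in W(r,\varphi),\quad r\text{ not in }\chi\text{ or }\varphi.$$

**Theorem A.** *For every set $\Pi$ of positive axioms, the least logic containing $\Pi$ and closed under* (R) *captures $\Pi$.*

For $\pi$ built from $p$ using $\wedge,\vee,\Box,\Diamond$, let $\pi^d$ result from exchanging $\wedge$ with $\vee$ and $\Box$ with $\Diamond$.

**Theorem B.**

1. *Every $\Pi\subseteq\{\mathrm N,\mathrm P,\mathrm D,\mathrm T,\mathrm C,4\}$ is captured by the extension of $\mathsf{IM}$ with $\Pi$, the companions of its members and, if $\mathrm C,4\in\Pi$, the axiom*
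$$\Diamond(p\vee\Diamond p)\to\Diamond p.$$
*This last axiom cannot be omitted when $\mathrm C,4\in\Pi$ and $\mathrm T\notin\Pi$.*

2. *Let $\Phi$ be any set of formulas built from $p$ using $\wedge,\vee,\Box,\Diamond$, and let $\Pi=\{\mathrm N,\mathrm P\}\cup\{\Box p\to\pi:\pi\in\Phi\}$. Then $\mathsf{IM}+\Pi+\{\pi^d\to\Diamond p:\pi\in\Phi\}$ captures $\Pi$.*

The case $\Pi=\emptyset$ of B(1) strengthens de Groot's theorem to constant domains. The axioms C and $\mathrm C_\Diamond$ together are equivalent to the axiom K of [4], so the cases with $4\notin\Pi$ cover all fourteen logics of that paper.

The next theorem shows that (R) cannot in general be replaced by finitely many axioms, even for finite $\Pi$.

**Theorem C.** *For a submonoid $S$ of $(\mathbb N,+)$, let*
$$\Pi_S=\{\mathrm N,\mathrm C\}\cup\{\Box p\to\Box^{s+1}p:s\in S\}.$$
*Then $\mathrm{Log}(\Pi_S)$ is finitely axiomatisable if and only if $S=s\mathbb N$ for some $s\ge0$. In particular,*
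$$\mathrm{Log}(\{\mathrm N,\ \mathrm C,\ \Box p\to\Box^3p,\ \Box p\to\Box^4p\})$$
*is not finitely axiomatisable.*

The completeness proofs all use the direct construction of first-order models in Section 3. It borrows one idea from the canonical model of [6]: a neighbourhood may avoid a formula at one world and be filled up at all later worlds. The neighbourhoods used in Sections 5 and 6 generalise those of the canonical model in [4].

## 2. Soundness

It is immediate from the translation that IQC proves

$$(\Box\sigma)(x)\wedge(\Diamond\tau)(x)\to\exists y\,(\sigma(y)\wedge\tau(y)).\tag{1}$$

The predicates $p(x)$ do not occur in $\theta_\Pi$. We may therefore substitute arbitrary formulas, with parameters, for them in any consequence of $\theta_\Pi$.

**Lemma 1.** *Let $\Pi$ be a set of positive axioms.*

- (a) *$\mathrm{Log}(\Pi)$ is a logic that contains $\Pi$ and is closed under* (R).
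- (b) *If a positive axiom $\alpha$ belongs to $\mathrm{Log}(\Pi)$, then $\theta_\Pi\vdash_{\rm IQC}\theta_\alpha$.*
- (c) *If $\mathrm C\in\Pi$, then $\mathrm C_\Diamond\in\mathrm{Log}(\Pi)$.*
- (d) *If $\Box p\to\pi$ is in $\Pi$, with $\pi$ built from $p$ using $\wedge,\vee,\Box,\Diamond$, then $\pi^d\to\Diamond p$ is in $\mathrm{Log}(\Pi)$. This covers $\mathrm T_\Diamond$ and $4_\Diamond$.*

*Proof.* We reason in IQC from $\theta_\Pi$. Note that $xNa$ implies $(\Box p)[a](x)$ and $(\Box\top)(x)$.

(a) Closure under substitution, modus ponens and monotonicity is clear, and (neg) follows from (1). For (I), assume $(\Box\top\to\Diamond p)(x)$ and $xNa$. Then $(\Diamond p)(x)$ holds, so $a$ has a member satisfying $p$.

Let $\alpha\in\Pi$ and assume $(\Box p_i)(x)$ for all $i$. Choose neighbourhoods $a_i$ of $x$ all of whose members satisfy $p_i$. Then $\theta_\alpha$ gives $\pi[\bar a](x)$, and positivity gives $\pi(x)$.

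For (R), let $[a]$ denote substitution of membership in $a$ for $r$. Induction on $f\in W(r,\varphi)$, using (1), gives
$$\forall y\,\big(f[a](y)\to\exists z\,(aEz\wedge\varphi(z))\big).$$
Assume $\chi(x)$ and $xNa$. The premise of (R) gives $f[a](x)$, so $a$ has a member satisfying $\varphi$.

(b) Substitute membership in $a_i$ for $p_i$ in $\alpha(x)$.

(c) Let $a$ witness $(\Box p)(x)$, assume $(\Diamond q)(x)$, and let $xNb$. Some neighbourhood of $x$ is included in $a\cap b$, and it has a member satisfying $q$. This member lies in $b$ and satisfies $p\wedge q$.

(d) Induction on $\pi$, using (1), gives $\forall y\,(\pi[a](y)\wedge\pi^d(y)\to\exists z\,(aEz\wedge p(z)))$. Now use that $xNa$ implies $\pi[a](x)$. ∎

If $L\subseteq\mathrm{Log}(\Pi)$, then (i) implies (ii). Also (ii) always implies (iii). It remains to construct countermodels.

## 3. Building first-order models from charts

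Fix a logic $L$. We may assume it is consistent, since otherwise (i) always holds. Write $\sigma\vdash\tau$ for $\sigma\to\tau\in L$. Let $X$ be the set of *prime theories*: the consistent, $\vdash_L$-closed sets that contain a disjunct of each disjunction they contain.

We use the usual prime extension lemma without further mention. If a nonempty set $J$ is upward directed under $\vdash$, and $\Gamma\nvdash_L f$ for all $f\in J$, then $\Gamma$ extends to a prime theory disjoint from $J$.

The axioms (neg) and (I) give, respectively:

$$\text{if }\sigma\wedge\tau\vdash\bot,\text{ then }\Box\sigma\wedge\Diamond\tau\vdash\bot;\tag{2}$$

$$\text{if }\Diamond\varphi\notin\Gamma\in X,\text{ then some }\Gamma'\in X\text{ includes }\Gamma\cup\{\Box\top\}\text{ and omits }\Diamond\varphi.\tag{3}$$

**Definition.** A *chart* consists of a set $Y$, a surjection $\ell:Y\to X$, and a set of triples $b=(\lambda_b,H_b,M_b)$, called its neighbourhoods. Here $\lambda_b$ is a formula, the *label* of $b$, and $H_b,M_b\subseteq Y$. We say that the elements of $H_b$ *hold* $b$, and that those of $M_b$ are its *members*. Writing $|\psi|=\{y\in Y:\psi\in\ell(y)\}$, we require:

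- (c1) $H_b\subseteq|\Box\lambda_b|$ and $M_b\subseteq|\lambda_b|$.
- (c2) For every formula $u$, the *full* neighbourhood $[u]=(u,|\Box u|,|u|)$ belongs to the chart.
- (c3) If $H_b$ meets $|\Diamond\chi|$, then $M_b$ meets $|\chi|$.

Full neighbourhoods satisfy (c1) trivially, and (c3) by (2) and the surjectivity of $\ell$.

A chart *refutes* $\Diamond\varphi$ if, for every $\Gamma\in X$ omitting $\Diamond\varphi$, there are $b$ and $y\in H_b$ with $\Gamma\subseteq\ell(y)$ and $M_b\cap|\varphi|=\emptyset$.

Fix neighbourhoods $b_1,\dots,b_n$ of a chart. For a formula $\rho(p_1,\dots,p_n)$, put $\rho^\lambda=\rho(\lambda_{b_1},\dots,\lambda_{b_n})$. We define $\|\rho\|=\|\rho\|_{\bar b}\subseteq Y$ by setting $\|p_i\|=M_{b_i}$, interpreting $\bot,\wedge,\vee$ as $\emptyset,\cap,\cup$, and putting

$$
\begin{aligned}
\|\nu\to\rho\|&=|\nu^\lambda\to\rho^\lambda|\cap\big((Y\setminus|\nu^\lambda|)\cup\|\rho\|\big),\\
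\|\Box\rho\|&=\bigcup\{H_c: M_c\subseteq\|\rho\|\text{ and }\lambda_c\vdash\rho^\lambda\},\\
\|\Diamond\rho\|&=\{y\in|\Diamond\rho^\lambda|: M_c\text{ meets }\|\rho\|\text{ whenever }y\in H_c\}.
\end{aligned}
$$

The chart *satisfies* the positive axiom $\Box p_1\wedge\dots\wedge\Box p_n\to\pi$ if, for all $\bar b$,

$$H_{b_1}\cap\dots\cap H_{b_n}\subseteq\|\pi\|_{\bar b}.\tag{4}$$

For $n=0$ the left side is $Y$.

**Lemma 2.** *If the axiom belongs to $L$ and all $b_i$ are full, then (4) holds. In particular, every chart satisfies* N *if $\mathrm N\in L$, and* P *if $\mathrm P\in L$.*

*Proof.* Induction gives $|\rho^\lambda|\subseteq\|\rho\|$ for every $\rho$. For $\Box\rho$ take $c=[\rho^\lambda]$, and for $\Diamond\rho$ use (c3). The other cases are immediate. By the axiom, the left side of (4) is included in $|\pi^\lambda|$. ∎

**Proposition 3.** *Suppose that $L\subseteq\mathrm{Log}(\Pi)$, and that for each $\varphi$ some chart refutes $\Diamond\varphi$ and satisfies every member of $\Pi$. Then $L$ captures $\Pi$.*

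*Proof.* Choose one such chart for each $\varphi$. Let $B$ be the disjoint union of their sets of neighbourhoods, and let $\kappa$ be an infinite cardinal bounding the sizes of their sets $Y$.

**The model.** The domain of points is a set $\Omega$ of size $\kappa$. The domain of neighbourhoods is $\mathbb N\times B$.

A *state* is one of the chosen charts together with a map $h:\Omega\to Y$ all of whose fibres have size $\kappa$. A *world of height $n$* is a sequence of $n+1$ states along which the theory $\ell(h(x))$ is weakly increasing, for every $x\in\Omega$. Worlds are ordered by end-extension. We denote the last state of $w$ by $(\mathcal Y_w,h_w)$ and put $\ell_w(x)=\ell(h_w(x))$.

For $a=(i,b)\in\mathbb N\times B$ and $w$ of height $n$, define a neighbourhood of $\mathcal Y_w$ by

$$a_w=\begin{cases}[\lambda_b]&\text{if }i<n,\\ b&\text{if }i=n\text{ and }b\text{ belongs to }\mathcal Y_w,\\ \text{undefined}&\text{otherwise.}\end{cases}$$

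The atomic formulas are interpreted by

$$w\Vdash p(x)\iff p\in\ell_w(x),$$
$$w\Vdash xNa\iff h_w(x)\in H_{a_w},\qquad w\Vdash aEx\iff h_w(x)\in M_{a_w}.$$

The last two are false if $a_w$ is undefined. We need two facts.

- (F1) Every neighbourhood of $\mathcal Y_w$ has the form $a_w$. If $a_w$ is defined and has label $u$, then $a_v=[u]$ for all $v>w$.
- (F2) If $y$ is a point of a chosen chart $\mathcal Y$ and $\ell_w(x)\subseteq\ell(y)$, then some $v>w$ has $\mathcal Y_v=\mathcal Y$ and $h_v(x)=y$.

(F1) holds by definition. For (F2), note that for each $\Gamma\in X$ the set $\{x'\ne x:\ell_w(x')=\Gamma\}$ has size $\kappa$. Map it onto the nonempty set $\ell^{-1}(\Gamma)$ of $\mathcal Y$ with fibres of size $\kappa$, and map $x$ to $y$. Append the resulting state to $w$.

By (c1) and (F1), atomic formulas persist. So we have a Kripke model with constant domains.

**Claim 1.** $w\Vdash\psi(x)$ if and only if $\psi\in\ell_w(x)$.

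We use induction on $\psi$. Variables, $\bot$, $\wedge$ and $\vee$ are immediate. Implication is handled as usual, since by (F2) every prime extension of $\ell_w(x)$ equals $\ell_v(x)$ for some $v>w$.

Suppose $\Box\psi\in\ell_w(x)$, and choose $a$ with $a_w=[\psi]$. Then $w\Vdash xNa$, and $a_v=[\psi]$ for all $v\ge w$. By the induction hypothesis, $a$ witnesses $w\Vdash(\Box\psi)(x)$.

Conversely, let $a$ witness $w\Vdash(\Box\psi)(x)$, and let $u$ be the label of $a_w$. Then $\Box u\in\ell_w(x)$. Take any $v>w$, so that $a_v=[u]$. Since $\ell_v$ maps $\Omega$ onto $X$, the induction hypothesis shows that every prime theory containing $u$ contains $\psi$. Thus $u\vdash\psi$, and $\Box\psi\in\ell_w(x)$.

Suppose $\Diamond\psi\in\ell_w(x)$, $v\ge w$ and $v\Vdash xNa$. By (c3), the surjectivity of $h_v$ and the induction hypothesis, $v\Vdash aEz\wedge\psi(z)$ for some $z$.

Finally, suppose $\Diamond\psi\notin\ell_w(x)$. The chosen chart refuting $\Diamond\psi$ supplies $b$ and $y$. Take $v$ as in (F2), and $a$ with $a_v=b$. At $v$, $a$ is a neighbourhood of $x$ with no member satisfying $\psi$. This proves Claim 1.

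**Claim 2.** If $(a_i)_w=b_i$ for all $i$, and $h_w(x)\in\|\rho\|_{\bar b}$, then $w\Vdash\rho[\bar a](x)$.

Strictly above $w$, the formulas $a_iEz$ and $\lambda_{b_i}(z)$ are equivalent, by (F1) and Claim 1. Hence, for every $\rho$,

$$v\Vdash\rho[\bar a](z)\iff\rho^\lambda\in\ell_v(z)\qquad(v>w).\tag{5}$$

We use induction on the formula. Only three cases need an argument.

*Case $\nu\to\rho$.* By (5) the implication is forced at all $v>w$. Suppose $w\Vdash\nu[\bar a](x)$, and let $v$ extend $w$ by repeating its last state. Persistence and (5) give $\nu^\lambda\in\ell_v(x)=\ell_w(x)$. So $h_w(x)\in\|\rho\|$, and the induction hypothesis applies.

*Case $\Box\rho$.* Take $c$ as in the definition of $\|\Box\rho\|$, and $a$ with $a_w=c$. Then $w\Vdash xNa$. At $w$, the members of $a$ satisfy $\rho[\bar a]$ by the induction hypothesis. At $v>w$ they do so by (5), since $a_v=[\lambda_c]$ and $\lambda_c\vdash\rho^\lambda$.

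*Case $\Diamond\rho$.* By (5) the formula is forced at all $v>w$. At $w$ itself, every neighbourhood of $x$ has a member $z$ with $h_w(z)\in\|\rho\|$, and the induction hypothesis applies. This proves Claim 2.

By Claim 2 and (4), every world forces $\theta_\Pi$. If $\Gamma\nvdash_L\varphi$, take a prime theory that includes $\Gamma$ and omits $\varphi$. It equals $\ell_w(x)$ for some $w$ and $x$. By Claim 1, (iii) fails. ∎

## 4. Proof of Theorem A

Let $L$ be the least logic containing $\Pi$ and closed under (R). By Lemma 1, $L\subseteq\mathrm{Log}(\Pi)$. Fix $\varphi$. We construct the chart required by Proposition 3.

Add a new variable $r$, and let $L^+$ be the copy of $L$ in the enlarged language under a bijection between the two sets of variables. Since $L$ is closed under substitution, the $r$-free members of $L^+$ are exactly the members of $L$. Also, $L^+$ is closed under (R). In this section $\vdash$ refers to $L^+$.

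The set $W=W(r,\varphi)$ is upward directed. Indeed, the operations generating it are monotone, and each sends $f$ to a consequence of $f$. Given $f,g\in W$, apply to $f$ the sequence of operations that produces $g$ from $r\wedge\varphi$. The result is a consequence of both $f$ and $g$.

**Points.** Let $Y$ be the set of prime $L^+$-theories disjoint from $W$, and let $\ell(\Delta)$ be the set of $r$-free members of $\Delta$.

Induction using (2) shows that $f(\bot/r)\vdash\bot$ for every $f\in W$. So for $\Gamma\in X$, the prime theory $\{\sigma:\sigma(\bot/r)\in\Gamma\}$ lies in $Y$ and maps to $\Gamma$. Thus $\ell$ is onto.

For arbitrary formulas $\sigma,\tau$ of the enlarged language,

$$\text{if }\Box\sigma,\Diamond\tau\in\Delta\in Y,\text{ then some }\Delta'\in Y\text{ contains }\sigma\wedge\tau.\tag{6}$$

Otherwise $\sigma\wedge\tau\vdash f$ for some $f\in W$. Then $\Diamond\tau\vdash\Diamond(\sigma\to f)$, so $\Delta$ contains $f\vee(\Box\sigma\wedge\Diamond(\sigma\to f))$. This is impossible, since that formula belongs to $W$.

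**Neighbourhoods.** By monotonicity, $\sigma\vdash\sigma(\top/r)$ if $r$ occurs only positively in $\sigma$, and $\sigma(\top/r)\vdash\sigma$ if it occurs only negatively. For each $\sigma$ in which $r$ occurs only positively, take

$$b_\sigma=\big(\sigma(\top/r),\ \{\Delta\in Y:\Box\sigma\in\Delta\},\ \{\Delta\in Y:\sigma\in\Delta\}\big).$$

Then (c1) holds, the $r$-free $\sigma$ give (c2), and (6) gives (c3).

**The chart refutes $\Diamond\varphi$.** Let $\Diamond\varphi\notin\Gamma\in X$. If $\chi\wedge\Box r\vdash f$ for some $\chi\in\Gamma$ and $f\in W$, then (R) would give $\Diamond\varphi\in\Gamma$. So some $\Delta\in Y$ includes $\Gamma\cup\{\Box r\}$, and this $\Delta$ holds $b_r$. Every member of $b_r$ contains $r$ and omits $r\wedge\varphi$, so it omits $\varphi$.

**The chart satisfies $\Pi$.** Fix $b_{\sigma_1},\dots,b_{\sigma_n}$. We claim that if all occurrences of variables in $\rho(p_1,\dots,p_n)$ are positive, then

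$$\rho(\bar\sigma)\in\Delta\in Y\quad\text{implies}\quad\Delta\in\|\rho\|.$$

For such $\rho$, the variable $r$ occurs only positively in $\rho(\bar\sigma)$, and $\rho^\lambda=\rho(\bar\sigma)(\top/r)$. So $\rho(\bar\sigma)\in\Delta$ implies $\rho^\lambda\in\Delta$. We use induction; variables, $\bot$, $\wedge$ and $\vee$ are immediate.

- For $\Box\rho$, take $c=b_{\rho(\bar\sigma)}$.
- For $\Diamond\rho$, apply (6) with $\tau=\rho(\bar\sigma)$ to each $b_\sigma$ held by $\Delta$.
- For $\nu\to\rho$, suppose $\nu^\lambda\in\Delta$. Since $r$ occurs only negatively in $\nu(\bar\sigma)$, we get $\nu(\bar\sigma)\in\Delta$. Hence $\rho(\bar\sigma)\in\Delta$, and so $\Delta\in\|\rho\|$.

Now consider an axiom of $\Pi$ with conclusion $\pi$. If $\Delta$ holds every $b_{\sigma_i}$, the axiom gives $\pi(\bar\sigma)\in\Delta$, so $\Delta\in\|\pi\|$. This is (4). ∎

## 5. Explicit axioms in the presence of C

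Let $K$ be $\{0,1\}$, or $\mathbb N$, or $1+S$ for a submonoid $S$ of $(\mathbb N,+)$. In each case,

$$1\in K,\quad\text{and if }k\in K\text{ then every sum of }k\text{ elements of }K\text{ lies in }K.\tag{7}$$

For $m\in K$ and $0\le d\le m$, define formulas $G_{d,m}(p)$ by $G_{m,m}=p$ and, for $d<m$,

$$G_{d,m}=\begin{cases}p\vee\Diamond G_{d+1,m}&\text{if }d\in K,\\ \Diamond G_{d+1,m}&\text{if }d\notin K.\end{cases}$$

Let $\delta_m$ be the formula $G_{0,m}\to\Diamond p$.

**Proposition 4.** *Let $\Pi$ consist of* C, *the axioms $\Box p\to\Box^kp$ for $k\in K$, and any of* N, P, D. *Then*
$$L=\mathsf{IM}+\Pi+\mathrm C_\Diamond+\{\delta_m:m\in K\}$$
*captures $\Pi$.*

*Proof.* **Soundness.** By Lemma 1 we need only show $\delta_m\in\mathrm{Log}(\Pi)$. Put
$$F_d=\bigwedge\{\Box^{k-d}p:k\in K,\ d\le k\le m\}.$$
Then $\mathrm{Log}(\Pi)$ contains $\Box p\to F_0$, and $F_d\to p$ for $d\in K$. By C it also contains $F_d\to\Box F_{d+1}$ for $d<m$. Downward induction on $d$, using (1), shows that $\theta_\Pi$ proves
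$$\forall y\,\big(F_d[a](y)\wedge G_{d,m}(y)\to\exists z\,(aEz\wedge p(z))\big).$$
Since $xNa$ implies $F_0[a](x)$, we obtain $\delta_m(x)$.

**The chart.** Fix $\varphi$. For $d\in\mathbb N$, let $X_d$ be the set of prime theories that omit $G_{d,m}(\varphi)$ for all $m\in K$ with $m\ge d$. These formulas form a chain under $\vdash$. Indeed, if $m\le m'$ are in $K$, then $G_{m,m}\vdash G_{m,m'}$, and so $G_{d,m}\vdash G_{d,m'}$ by monotonicity.

Let $Y$ be the disjoint union of $X$ and $\{(\Gamma,d):d\in\mathbb N,\ \Gamma\in X_d\}$, with $\ell(\Gamma)=\ell(\Gamma,d)=\Gamma$. Take the full neighbourhoods and, for every formula $u$ and every $d$,

$$\langle u,d\rangle=\big(u,\ \{(\Gamma,d)\in Y:\Box u\in\Gamma\},\ \{(\Gamma,e)\in Y:e-d\in K,\ u\in\Gamma\}\big).$$

Conditions (c1) and (c2) are clear. For (c3), let $\Box u,\Diamond\chi\in\Gamma\in X_d$. By (2), $u\wedge\chi\nvdash\bot$. Also $u\wedge\chi\nvdash G_{d+1,m}(\varphi)$ for each $m>d$ in $K$. Otherwise $\mathrm C_\Diamond$ would put $\Diamond G_{d+1,m}(\varphi)$, and hence $G_{d,m}(\varphi)$, in $\Gamma$. So some $\Gamma'\in X_{d+1}$ contains $u\wedge\chi$, and $(\Gamma',d+1)$ is the required member of $\langle u,d\rangle$.

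**It refutes $\Diamond\varphi$.** Given $\Gamma$ omitting $\Diamond\varphi$, take $\Gamma'$ as in (3). The axioms $\delta_m$ give $\Gamma'\in X_0$, so $(\Gamma',0)$ holds $\langle\top,0\rangle$. Any member $(\Delta,e)$ of $\langle\top,0\rangle$ has $e\in K$, so $\Delta$ omits $G_{e,e}(\varphi)=\varphi$.

**It satisfies C.** Let $y$ hold $b_1$ and $b_2$, with labels $u_1$ and $u_2$. If both are full, let $c=[u_1\wedge u_2]$. Otherwise $y=(\Gamma,d)$, and each $b_i$ is $[u_i]$ or $\langle u_i,d\rangle$; let $c=\langle u_1\wedge u_2,d\rangle$. In both cases $y\in H_c$, $M_c\subseteq M_{b_1}\cap M_{b_2}$ and $\lambda_c=u_1\wedge u_2$, as required.

**It satisfies N, P and D when they are in $\Pi$.** Lemma 2 covers N and P. For D, let $y$ hold $b_1$. Then $\Diamond\lambda_{b_1}\in\ell(y)$ by D. If $y$ also holds $b_2$, the neighbourhood $c$ just constructed has a member, by (c3). So $M_{b_2}$ meets $M_{b_1}$.

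**It satisfies $\Box p\to\Box^kp$ for $k\in K$.** By Lemma 2 it suffices to treat $b=\langle u,d\rangle$. We prove the following by induction on $i\le k$:

> If $(\Gamma,e)\in Y$, $\Box^iu\in\Gamma$, and $e-d$ is a sum of $k-i$ elements of $K$, then $(\Gamma,e)\in\|\Box^ip\|_b$.

For $i=0$ this follows from (7). For $i+1$, the point $(\Gamma,e)$ holds $c=\langle\Box^iu,e\rangle$. The label of $c$ is $(\Box^ip)^\lambda$, and its members satisfy the hypotheses for $i$. This completes the induction. The case $i=k$, $e=d$ is (4).

Proposition 3 now applies. ∎

If $K=1+s\mathbb N$ with $s\ge1$, all the $\delta_m$ follow from

$$\delta_{1+s}:\qquad\Diamond(p\vee\Diamond^sp)\to\Diamond p.\tag{8}$$

This is an induction on $m\in K$, using $G_{0,1}=\Diamond p$ and $G_{0,m+s}=\Diamond(p\vee\Diamond^{s-1}G_{0,m})$.

For independence proofs we use *set algebras*. A set algebra is a Boolean algebra $\mathcal P(Z)$, with $Z$ nonempty, equipped with a monotone map $\Diamond$ such that $\Diamond\emptyset=\emptyset$. We put $\Box Z=Z$ and $\Box U=\emptyset$ for $U\ne Z$. The formulas valid in a set algebra form a logic. Distinguishing whether $p$ takes the value $Z$, one sees that this logic contains N, C, $\mathrm C_\Diamond$ and $\Box p\to\Box^kp$ for all $k\ge1$.

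## 6. Proof of Theorem B

In each case, let $L$ be the logic in the statement.

### Part 1 with C

Let $K$ be $\{1\}$, $\{0,1\}$, $1+\mathbb N$ or $\mathbb N$, according as $\Pi\cap\{\mathrm T,4\}$ is $\emptyset$, $\{\mathrm T\}$, $\{4\}$ or $\{\mathrm T,4\}$. The axioms $\Box p\to\Box^kp$ for $k\in K$ follow from $\Pi$. By Lemma 1(b), adding them does not change $\theta_\Pi$ up to equivalence.

The logic $L$ contains every $\delta_m$. This is trivial for $K=\{1\}$. It follows from $\mathrm T_\Diamond$ for $K=\{0,1\}$, from (8) with $s=1$ for $K=1+\mathbb N$, and from $\mathrm T_\Diamond$ and $4_\Diamond$ for $K=\mathbb N$.

Conversely, the companions lie in $\mathrm{Log}(\Pi)$ by Lemma 1. If $4\in\Pi$, so does the extra axiom: it is $\delta_2$ when $\mathrm T\notin\Pi$, and it follows from $\mathrm T_\Diamond$ and $4_\Diamond$ otherwise. Thus $L$ is the logic of Proposition 4.

To see that the extra axiom is needed, take the set algebra on $Z=\{0,1,2\}$ with

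$$\Diamond Z=Z,\qquad\Diamond\{0,1\}=\{1,2\},\qquad\Diamond\{0\}=\Diamond\{0,2\}=\{1\},$$

and $\Diamond V=\emptyset$ if $0\notin V$. It validates N, P, D, C, $\mathrm C_\Diamond$ and 4. It validates $4_\Diamond$ because $\Diamond\Diamond V=\emptyset$ for $V\ne Z$. But $\Diamond(p\vee\Diamond p)\to\Diamond p$ fails for $p=\{0\}$.

### Part 1 without C

Lemma 1 gives $L\subseteq\mathrm{Log}(\Pi)$. Fix $\varphi$. Let $Y=X$, let $\ell$ be the identity, and put $O=|\Box\top|\setminus|\Diamond\varphi|$. Take the full neighbourhoods, together with

$$b_0=(\top,\ O,\ X\setminus|\varphi|)\qquad\text{and, if }4\in\Pi,\qquad b_1=(\Box\top,\ O,\ O).$$

Condition (c1) holds, using 4 for $b_1$. For (c3), let $\Diamond\chi\in\Gamma\in O$. Then $\chi\nvdash\varphi$, which settles $b_0$. For $b_1$, suppose $\chi\wedge\Box\top\vdash\Diamond\varphi$. Then $\chi\vdash\Diamond\varphi$ by (I), and $\Diamond\chi\vdash\Diamond\varphi$ by $4_\Diamond$. This contradicts $\Gamma\in O$, so $O$ meets $|\chi|$.

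By (3), the chart refutes $\Diamond\varphi$ using $b_0$. By Lemma 2, it remains to check (4) for $b\in\{b_0,b_1\}$ and those of T, 4, D that are in $\Pi$.

**T.** We need $O\subseteq M_b$. This is trivial for $b_1$, and follows from $\mathrm T_\Diamond$ for $b_0$.

**4.** Taking $c=b$ gives $O\subseteq\|\Box p\|_b$. Since $M_{b_1}=O$ and $\Box\top\vdash\Box\lambda_b$, taking $c=b_1$ gives $O\subseteq\|\Box\Box p\|_b$.

**D.** Let $\Gamma\in O$. Then $\Diamond\lambda_b\in\Gamma$ by D. We must show that $M_b$ meets $M_c$ for every $c$ held by $\Gamma$. If $c=b$, use (c3). If $c=[u]$, then $\Diamond u\in\Gamma$ by D, and again (c3) applies.

There remains the case $\{b,c\}=\{b_0,b_1\}$, in which $4\in\Pi$. If $\mathrm T\in\Pi$, then $\Gamma$ is a common member. Suppose $\mathrm T\notin\Pi$. We need $\Box\top\nvdash\varphi\vee\Diamond\varphi$.

We have $\Box\top\nvdash\Diamond\varphi$ because $\Gamma\in O$. We also have $\Box\top\nvdash\varphi$, since otherwise $\Box\top\vdash\Box\Box\top\vdash\Box\varphi\vdash\Diamond\varphi$.

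Now regard formulas beginning with a modality as atoms. Then $L$ is the set of intuitionistic propositional consequences of the instances of its modal axioms and of its theorems of the forms $\Box\sigma\to\Box\tau$ and $\Diamond\sigma\to\Diamond\tau$. Since $\mathrm T\notin\Pi$, each of these is an atom, or an implication whose conclusion is an atom or $\bot$. So is $\Box\top$. By Harrop's theorem [8], a disjunction derivable from such formulas has a derivable disjunct. Hence $\Box\top\nvdash\varphi\vee\Diamond\varphi$.

Proposition 3 now applies.

### Part 2

Again $L\subseteq\mathrm{Log}(\Pi)$ by Lemma 1. By N, P and monotonicity,

$$\sigma\in L\quad\text{implies}\quad\Box\sigma,\Diamond\sigma\in L.\tag{9}$$

We first prove the disjunction property for $L$, using Aczel's slash [1]. Define *good* formulas recursively:

- Variables and $\bot$ are not good.
- A conjunction is good iff both conjuncts are. A disjunction is good iff some disjunct is.
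- $\sigma\to\tau$ is good iff it lies in $L$ and goodness of $\sigma$ implies goodness of $\tau$.
- Each of $\Box\sigma$ and $\Diamond\sigma$ is good iff $\sigma$ is.

By induction and (9), good formulas lie in $L$. Instances of the intuitionistic axioms are good by the usual verification. The axioms N and P are good, and therefore so are the instances of (I). Instances of (neg) are good because $\sigma$ and $\neg\sigma$ are never both good. Instances of the remaining axioms are good because each of $\pi(\sigma)$ and $\pi^d(\sigma)$ is good iff $\sigma$ is. Modus ponens and monotonicity preserve goodness. So $L$ consists exactly of the good formulas, and the disjunction property follows.

Let $Y=X$ and let $\ell$ be the identity. Take the full neighbourhoods and, for every formula $\eta$,

$$b_\eta=\big(\top,\ X\setminus|\Diamond\eta|,\ X\setminus|\eta|\big).$$

Here (c1) follows from N, and (c3) from monotonicity. This chart refutes every $\Diamond\varphi$, using $b_\varphi$.

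We claim that for every $\rho$ built from $p$ using $\wedge,\vee,\Box,\Diamond$,
$$X\setminus|\rho^d(\eta)|\subseteq\|\rho\|_{b_\eta}.$$
By (9), $\rho^\lambda=\rho(\top)\in L$ for all such $\rho$, so the requirements on labels hold automatically. We use induction. The cases $p,\wedge,\vee$ are immediate. For the modal cases put $\varepsilon=\rho^d(\eta)$.

For $\Box\rho$, suppose $\Diamond\varepsilon\notin\Gamma$. Then $\Gamma$ holds $b_\varepsilon$, whose members lie in $\|\rho\|$ by the induction hypothesis.

For $\Diamond\rho$, suppose $\Box\varepsilon\notin\Gamma$. It suffices to show that each neighbourhood held by $\Gamma$ has a member omitting $\varepsilon$. If $\Gamma$ holds $[u]$, then $\Box u\in\Gamma$, so $u\nvdash\varepsilon$. If $\Gamma$ holds $b_\zeta$, then (9) gives $\zeta\notin L$ and $\varepsilon\notin L$. By the disjunction property, some prime theory omits both. This proves the claim.

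Finally, let $\pi\in\Phi$ and let $\Gamma$ hold $b_\eta$. The axiom $\pi^d\to\Diamond p$ gives $\pi^d(\eta)\notin\Gamma$, so $\Gamma\in\|\pi\|_{b_\eta}$. Lemma 2 and Proposition 3 finish the proof. ∎

## 7. Proof of Theorem C

Put $K=1+S$. By Proposition 4,
$$\mathrm{Log}(\Pi_S)=\mathsf{IM}+\Pi_S+\mathrm C_\Diamond+\{\delta_m:m\in K\}.$$
If $S=\{0\}$, this is a finite axiomatisation. If $S=s\mathbb N$ with $s\ge1$, then N, C, $\mathrm C_\Diamond$, $\Box p\to\Box^{s+1}p$ and (8) suffice.

Suppose $S$ is not of this form. Put
$$s=\min(S\setminus\{0\}),\qquad t=\min(S\setminus s\mathbb N),$$
so that $2\le s<t$. For each $m_0$ we construct a set algebra that validates all $\delta_m$ with $m\le m_0$, but not all $\delta_m$. This suffices, because any finite subset of $\mathrm{Log}(\Pi_S)$ is derivable using only finitely many $\delta_m$.

**The algebra.** Choose $n\in S$ with $n\ge t+m_0$. Let $Z=\{0,\dots,n+1\}$, and write $*$ for $n+1$. For $1\le i<j\le n+1$, declare a *step* $j\rightsquigarrow i$ if

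- $j=i+1$ (a *unit step*), or
- $i$ and $j-1$ are both multiples of $s$ smaller than $t$.

Every step lowers the residue modulo $s$ by one. A step that starts above $t$, or ends outside $S$, is a unit step. For $V\subseteq Z$, define $\Diamond V$ as follows:

- $*\notin\Diamond V$.
- For $1\le i\le n$: $i\in\Diamond V$ iff $j\rightsquigarrow i$ for some $j\in V$ and, in case $i\in S$, also $*\in V$.
- $0\in\Diamond V$ iff $\{*\}\subsetneq V$.

This map is monotone, and $\Diamond\emptyset=\emptyset$.

Fix $m\in K$ and $U\subseteq Z$. For $0\le e<m$, let $V_e=G_{e+1,m}(U)$. Thus $V_{m-1}=U$. For $e<m-1$, we have $V_e=U\cup\Diamond V_{e+1}$ if $e\in S$, and $V_e=\Diamond V_{e+1}$ otherwise. The axiom $\delta_m$ says that $\Diamond V_0\subseteq\Diamond U$. Note that

$$*\in V_e\iff e\in S\text{ and }*\in U.\tag{10}$$

**$\delta_{n+1}$ fails.** Take $m=n+1$ and $U=\{*\}$. Downward induction, using unit steps and (10), gives $e+1\in V_e$ for $0\le e\le n$. So $\{1,*\}\subseteq V_0$, and hence $0\in\Diamond V_0$. But $0\notin\Diamond U$.

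**Traces.** Now let $m\le m_0$ and let $U$ be arbitrary. Suppose $i_1\in V_0\setminus U$. Then $i_1\in\Diamond V_1$. Since $1\notin S$, we have $*\notin V_1$, so $i_1\neq0$. Unfolding the definitions gives an $e\in S$ with $1\le e<m$ and a *trace*

$$i_{e+1}\rightsquigarrow i_e\rightsquigarrow\dots\rightsquigarrow i_1,$$

where $i_{e+1}\in U$ and $i_k\in\Diamond V_k$ for $1\le k\le e$. By (10),

$$i_k\in S\quad\text{implies}\quad k\in S\text{ and }*\in U\qquad(1\le k\le e).\tag{11}$$

We have $e\ge s$, and (11) shows that $i_1,\dots,i_{s-1}\notin S$. Hence $i_1,\dots,i_s$ are consecutive integers, and $i_s$ must be a multiple of $s$. By (11) again, $*\in U$. One of $i_1,\dots,i_{s-1}$ is congruent to $t$ modulo $s$, and it is smaller than $t$ because $t+s\mathbb N\subseteq S$. In summary, every trace satisfies

$$*\in U,\qquad i_1<t,\qquad i_k\equiv k\pmod s\quad(1\le k\le e+1).\tag{12}$$

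**$\delta_m$ holds for $m\le m_0$.** Let $i\in\Diamond V_0$. We show that $i\in\Diamond U$.

Suppose $i=0$. Then $\{*\}\subsetneq V_0$, so $*\in U$. If $U\ne\{*\}$ we are done. Otherwise some element of $V_0\setminus U$ has a trace, which runs from $n+1$ to a number below $t$. Steps starting above $t$ are unit steps, so $e\ge n+1-t>m_0$. This contradicts $e<m$.

Suppose $1\le i\le n$. Then $i_1\rightsquigarrow i$ for some $i_1\in V_0$, and $*\in U$ in case $i\in S$. If $i_1\in U$ we are done. Otherwise take a trace for $i_1$. By (12), $*\in U$, and $i$ is a multiple of $s$ smaller than $t$. Moreover, $i_k\ge i+k>k$ for all $k$.

If $i_{e+1}>t$, the trace passes through $t$, so $i_k=t$ for some $k\le e$. Then $k\in S$ by (11), while $k\equiv t\pmod s$ and $k<t$. This contradicts the minimality of $t$.

Hence $i_{e+1}\le t$, and so $e<t$. As $e\in S$, it is a multiple of $s$. By (12), $i_{e+1}-1$ is then a multiple of $s$ smaller than $t$. Therefore $i_{e+1}\rightsquigarrow i$, and $i\in\Diamond U$.

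This proves the dichotomy. For the final assertion, take $S=\{0,2,3,4,\dots\}$, which is generated by $2$ and $3$. The four listed axioms derive all of $\Pi_S$. By Lemma 1(b), their conditions are equivalent to $\theta_{\Pi_S}$. ∎

## 8. Filters and topological spaces

Wijesekera's logic $\mathsf{WK}$ [11] equals $\mathsf{IM}+\{\mathrm N,\mathrm C,\mathrm C_\Diamond\}$; the axiom (I) is redundant given N. Let $\mathsf{WS4}$ be its extension with T, $\mathrm T_\Diamond$, 4 and $4_\Diamond$. This is the constructive S4 of [2] with $\neg\Diamond\bot$ added. Such constructive logics are usually contrasted with logics defined by translation, but both are defined by a translation.

By Theorem B(1), $\mathsf{WK}$ captures $\{\mathrm N,\mathrm C\}$. It is therefore the intuitionistic logic of structures in which the neighbourhoods of each point form a base of a possibly improper filter.

Let $\mathrm{Top}$ consist of $\theta_{\mathrm N}$, $\theta_{\mathrm C}$ and $\forall x\forall a\,(xNa\leftrightarrow aEx)$. This is the first-order theory of a space with a base of open sets. In it, $\Box$ is interior and $\Diamond$ is closure, defined by adherent points.

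**Corollary 5.** *$\Gamma\vdash_{\mathsf{WS4}}\varphi$ if and only if $\mathrm{Top}\cup\Gamma(x)\vdash_{\rm IQC}\varphi(x)$.*

*Proof.* By Theorem B(1), $\mathsf{WS4}$ captures $\Pi=\{\mathrm N,\mathrm T,\mathrm C,4\}$, since the extra axiom follows from $\mathrm T_\Diamond$ and $4_\Diamond$. The theory $\mathrm{Top}$ proves $\theta_\Pi$, which gives one direction.

For the other, reason in $\theta_\Pi$ and write $x\in a^\circ$ for $(\Box p)[a](x)$. If $xNa$, then $x\in a^\circ$, and $a^\circ\subseteq a$ by T. If $x\in a^\circ$, then by 4 some neighbourhood of $x$ is included in $a^\circ$. So the families $\{a:xNa\}$ and $\{a^\circ:x\in a^\circ\}$ refine each other.

Reinterpret both $xNa$ and $aEx$ as $x\in a^\circ$. By the mutual refinement, $\mathrm{Top}$ holds under this interpretation, and each translated modal formula is equivalent to its reinterpretation. A derivation of $\varphi(x)$ from $\mathrm{Top}\cup\Gamma(x)$ therefore yields one from $\theta_\Pi\cup\Gamma(x)$. ∎
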